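\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PDO}{$\Psi$DO}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\bo}{\partial M}

\title[Optimal thresholds for the DN map]
{On the optimal threshold for recovering lens data\\ from the hyperbolic DN map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two metrics that agree near the boundary are known to have the same lens data if their hyperbolic Dirichlet-to-Neumann maps are close in the $H^1\to L^2$ norm. We drop the assumption near the boundary and determine how close the maps must be. For a single geodesic we compute the best constant. For full or local data we show that maps at distance $\delta$ give the same lens data at all angles larger than $C\delta^2$ with the boundary, without a priori bounds on the second metric. The exponent $2$ is optimal, and a counterexample on the disc shows that there need not be one threshold for all angles. As an application, we obtain stability estimates with arbitrarily large H\"older exponent for sound speeds and for generic simple metrics.
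\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$ with strictly convex boundary. We add to the Laplace--Beltrami operator $\Delta_g$ a lower order term $A=W+A_0$, where $W$ is a smooth complex vector field and $A_0$ is a smooth function. A boundary source $f$ generates the wave $u$ given by
\begin{equation}\label{ibvp}
\left\{
\begin{array}{rcll}
(\partial_t^2-\Delta_g-A)u&=&0&\text{in }(0,T)\times M,\\
u=\partial_tu&=&0&\text{at }t=0,\\
u&=&f&\text{on }(0,T)\times\bo,
\end{array}\right.
\end{equation}
and the Dirichlet-to-Neumann (DN) map $\Lambda$ sends $f$ to the outer normal derivative of $u$. Let $(\tilde g,\tilde A)$ be a second pair of this kind, so that $\bo$ is strictly convex for $\tilde g$ as well. Objects related to it carry a tilde. Given open sets $\Gamma_1,\Gamma_2\subset\bo$ and $0<\eps\le T$, we write throughout
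\begin{equation}\label{delta}
\delta=\|\Lambda-\tilde\Lambda\|_{H^1_0((0,\eps)\times\Gamma_1)\to L^2((0,T)\times\Gamma_2)} .
\end{equation}
We ask how much of the geometry is determined exactly when $\delta$ is small.

That full data determine $g$ up to isometry was proved by Belishev and Kurylev \cite{BK}. For simple metrics there are conditional H\"older estimates, with exponents below one, in \cite{SU-IMRN,BDSF,Mo}. Bao and Zhang \cite{BZ} noticed that for sound speeds which are constant near $\bo$, a small $\delta$ forces the scattering relations to be equal. Stefanov, Uhlmann and Vasy \cite[Theorem~1]{SUV} treated general metrics and partial data. Assuming that $g=\tilde g$ near $\bo$, they attach to each compact set $\K$ of transversal, non-trapped directions a threshold $\delta(\K)$ below which the lens data agree on $\K$. Its size is not estimated, and the assumption near $\bo$ serves to avoid the tangential directions. Later, Stefanov and Yang \cite{SY} described $\Lambda$ as a Fourier integral operator (FIO) near a transversal ray and obtained stability of the lens relation by measuring the data differently. For an analogue at a fixed high frequency, whose quantitative form again assumes equality in a collar, see \cite{CKSU}.

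In this paper the metrics are not assumed to agree anywhere. Let $\mu$ be the sine of the angle between a geodesic and $\bo$. Theorem~\ref{thm1} gives the best threshold that is valid for all $\Gamma_1,\Gamma_2,\eps,T$. It is explicit, and of order $\mu$ for short geodesics. Theorem~\ref{thm2} shows that for $\Gamma_1=\Gamma_2$ the much weaker condition $\delta<\kappa\sqrt\mu$ suffices, with $\kappa$ independent of $\tilde g$, $\tilde A$ and $\eps$. The gain comes from the roughly $1/\mu$ reflections of a nearly tangential ray.

One would like to go further and have a threshold independent of $\mu$. This is false. By Theorem~\ref{thm3}, the order $\sqrt\mu$ is optimal in every dimension. On the disc it remains optimal for a fixed sound speed close to $1$, even with data on the whole boundary and $\eps=T$. That example is built from holomorphic discs, by adapting the method of LeBrun and Mason \cite{LM}. In Section~\ref{sec_rec} we deduce, among other things, estimates of the form $\|c-\tilde c\|\le C_N\delta^N$ for every $N$.

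Two limitations should be stated. First, for arbitrary $\Gamma_1,\Gamma_2$ we do not exclude that the $\tilde g$-ray reaches the correct exit point after unobserved reflections. They are excluded in Theorem~\ref{thm2}, and also when $\tilde g$ is close to $g$. Second, in the example with $\eps=T$, the time $T$ is any number less than the diameter of the disc. For fixed $\eps$, we do not know whether a threshold independent of $\mu$ exists when $n\ge3$, or when $T$ exceeds the length of every geodesic.

\section{Preliminaries}

All norms are taken with respect to $g$. In particular, $\|f\|_{H^1}^2=\|\partial_tf\|^2+\|d_xf\|^2+\|f\|^2$ and $\langle\xi\rangle=(1+|\xi|_g^2)^{1/2}$. Using translation invariance, we let $\Lambda$ act on all sources vanishing for $t\ll0$. On bounded time intervals it is bounded from $H^1$ to $L^2$, locally uniformly in the coefficients \cite{LLT}.

Let $B^*\bo$ be the open unit ball bundle and $\pi$ its projection. For $\rho=(x,\xi)\in B^*\bo$ put $\mu(\rho)=(1-|\xi|^2)^{1/2}$, and let $\gamma_\rho$ be the unit speed geodesic entering $M$ with tangential covector $\rho$. Its length is $\ell(\rho)\in(0,\infty]$. If this is finite, $L(\rho)$ is the tangential covector at the exit. On the open set $\{\ell<\infty\}$ the lens data $(L,\ell)$ are smooth, $L$ is injective, and the first variation formula gives
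\begin{equation}\label{exact}
L^*(\xi\,dx)-\xi\,dx=d\ell .
\end{equation}
Thus $L$ preserves the symplectic volume. Along $\gamma_\rho$ the distance to $\bo$ is $\mu t-qt^2/2+O(t^3)$, where for small $\mu$ the number $q$ has a positive lower bound by strict convexity. Hence
\begin{equation}\label{short}
\mu/C\le\ell\le C\mu,\qquad |\mu\circ L-\mu|\le C\mu^2\qquad\text{for small }\mu .
\end{equation}
We extend the lens data continuously to the glancing set $|\xi|=1$ by $L=\mathrm{Id}$, $\ell=0$.

Successive reflections of a broken ray form an orbit of the billiard map
\[
\B(t,\rho)=(t+\ell(\rho),L(\rho)),\qquad (t,\rho)\in\R\times B^*\bo .
\]
By \eqref{short}, orbits starting in a compact set stay away from the glancing set, and have boundedly many points, on each bounded time interval. The map $X=(t,x,\xi)\mapsto\check X=(-t,x,-\xi)$ reverses orbits. We represent a covector $(t,x,\tau,\xi)$ on $\R\times\bo$ with $\tau\ne0$ by the point $(t,x,-\xi/\tau)$ of $\R\times T^*\bo$.

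We use the standard parametrix away from the glancing set, see \cite[Ch.~IX]{Ta} and \cite{SY}. Let $Q$ be a \PDO\ of order zero with compactly supported kernel, microsupported over a compact set of non-glancing points. On a bounded time interval,
\begin{equation}\label{param}
\Lambda Q=\sum_{j\ge0}\Lambda^{(j)}Q+\text{a smoothing operator},
\end{equation}
and the sum is finite. Here $\Lambda^{(0)}$ is a \PDO\ whose principal symbol has modulus $|\tau^2-|\xi|^2|^{1/2}$, and for $j\ge1$, $\Lambda^{(j)}$ is an FIO of order one associated with the graph of $\B^j$. The phases and amplitudes come from finitely many eikonal and transport problems, and depend continuously on the coefficients in $C^\infty$. The remainder estimates are locally uniform.

Take adjoints in the sense $H^1\to L^2$. Then $\Lambda^{(j)*}\Lambda^{(j)}$ at $X=(t,x,\xi)$, and $\Lambda^{(j)}\Lambda^{(j)*}$ at $Y=\B^jX$, are \PDO s with principal symbol $m(Y,X)^2$, where
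\begin{equation}\label{m}
m(X,X)=\frac{|1-|\xi|^2|^{1/2}}{\langle\xi\rangle},\qquad
m(Y,X)=\frac{2\sqrt{\mu(X)\mu(Y)}}{\langle\xi\rangle}\,b(Y,X)\quad(j\ge1).
\end{equation}
Here $b(Y,X)=\exp\big(-\frac12\int\Re g(W,\dot\gamma)\,dt\big)$, the integral being taken over the broken ray from $X$ to $Y$. To check the constant, follow the energy of a wave packet to leading order. A source $f$ concentrated at $X$ has $\|f\|_{H^1}=\langle\xi\rangle\|\partial_tf\|$ and injects the energy $\mu(X)\|\partial_tf\|^2$. The transport equation multiplies the energy by $b^2$, and reflections preserve it. The trace $f'$ of the incident wave at $Y$ carries the energy $\mu(Y)\|\partial_tf'\|^2$. The incident and reflected waves together have a Neumann trace of norm $2\mu(Y)\|\partial_tf'\|$. This gives \eqref{m}. We set $m(Y,X)=0$ for all other pairs.

For $\tilde\Lambda$ the norms are still those of $g$. So $\tilde m$ is given by \eqref{m} with the numerators computed from $\tilde g$, with the same $\langle\xi\rangle$, and with an extra factor $(\sigma(X)/\sigma(Y))^{1/2}$ in $\tilde b$, where $\sigma=dS_{\tilde g}/dS_g$ on $\bo$. We have no bound on $\tilde b$. However, it is multiplicative along an orbit and is inverted by reversal. Therefore, if distinct points $X,Y,Z$ lie in this order on a $\tilde\B$-orbit, then
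\begin{align}
\tilde m(Z,Y)\,\tilde m(Y,X)&=2\,\tilde m(Y,Y)\,\tilde m(Z,X),\label{concat}\\
\tilde m(Y,X)\,\tilde m(\check X,\check Y)&=4\,\tilde m(X,X)\,\tilde m(Y,Y).\label{reverse}
\end{align}

The next lemma is a quantitative form of the wave packet argument of \cite{BZ,SUV}.

\begin{lemma}\label{lem1}
Let $X$ lie over $\R\times\Gamma_1$ and be glancing for neither metric. Then
\[
\sum_Y|m(Y,X)-\tilde m(Y,X)|^2\le\delta^2,
\]
where the sum is over all $Y$ lying over $\R\times\Gamma_2$ with $0\le t(Y)-t(X)<T$.
\end{lemma}

\begin{proof}
Only finitely many $Y$ contribute. After a translation, $0<t(X)<\eps$ and all of them have $t(Y)<T$. Let $f_h$ be coherent states at $X$, cut off to $(0,\eps)\times\Gamma_1$ and normalized in $H^1$. As $h\to0$ they tend weakly to zero, and $(1-Q)f_h\to0$ in $H^1$ whenever $Q$ is microlocally the identity near $X$. By \eqref{param}, up to $o(1)$ in $L^2$, the function $\Lambda f_h$ is a finite sum of terms $v_Y$, each microlocally concentrated at one point $Y$, with $\|v_Y\|\to m(Y,X)$. The same holds for $\tilde\Lambda f_h$. Terms concentrated at different points are asymptotically orthogonal. Multiply by a cutoff $0\le\chi\le1$ supported in $(0,T)\times\Gamma_2$ and equal to one near the base points of the contributing $Y$. The lemma follows from $\|v_Y-\tilde v_Y\|\ge|\|v_Y\|-\|\tilde v_Y\||$.
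\end{proof}

\section{Main results}

For $\ell(\rho)<\infty$, set
\[
\delta_0(\rho)=2\left(\frac{\mu(\rho)\,\mu(L\rho)}{2-\mu(\rho)^2}\right)^{1/2}
\exp\Big(-\frac12\int_{\gamma_\rho}\Re g(W,\dot\gamma_\rho)\,dt\Big).
\]

\begin{theorem}\label{thm1}
Let $\rho=(x,\xi)\in B^*\bo$ satisfy $x\in\Gamma_1$, $\ell(\rho)<T$ and $\pi L\rho\in\Gamma_2$. If $\delta<\delta_0(\rho)$, then $|\xi|_{\tilde g}<1$ and
\begin{equation}\label{concl}
\B(0,\rho)=\tilde\B^{j}(0,\rho)\quad\text{for some }j=j(\rho)\ge1 .
\end{equation}
If $\gamma_\rho$ is the only shortest path between its endpoints, then no number larger than $\delta_0(\rho)$ has this property for all $\Gamma_1,\Gamma_2,\eps,T$. This remains so if $\tilde g$ is required to be close to $g$ in $C^\infty$ and equal to $g$ near $\bo$.
\end{theorem}

Equality of the lens data at $\rho$ is the case $j=1$. Transversal reflection times depend continuously on the initial covector and on the metric, and are separated from each other. It follows that $j(\rho)$ is locally constant on any set where \eqref{concl} holds. It also follows that $j=1$ if $\tilde g$ is close to $g$ in $C^2$, uniformly for $\rho$ in a compact subset of $\{\mu>0,\ \ell<\infty\}$. The case $j\ge2$ is not considered in the proof in \cite{SUV}, which compares only the first exits of the two rays.

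\begin{proof}
Let $X=(0,\rho)$, so that $\delta_0(\rho)=m(\B X,X)$. The hypotheses are open in $\rho$. If $|\xi|_{\tilde g}\ge1$, we may therefore perturb $\rho$ so that $|\xi|_{\tilde g}>1$. Then $\tilde m(\B X,X)=0$, which contradicts Lemma~\ref{lem1}. So $|\xi|_{\tilde g}<1$, and the lemma gives $\tilde m(\B X,X)>0$. This is \eqref{concl}.

For the second statement, let $y=\pi L\rho$ and $\tilde g=(1+\chi)g$, where $\chi\ge0$ is small, supported in the interior, and positive somewhere on $\gamma_\rho$. The $\tilde g$-distance from $x$ to $y$ exceeds $\ell(\rho)$, so \eqref{concl} fails. Let $\Gamma_1$ and $\Gamma_2$ shrink to $x$ and $y$, and let $\eps\to0$ and $T\searrow\ell(\rho)$. By finite speed of propagation, $\tilde\Lambda$ eventually contributes nothing to \eqref{delta}. We claim that $\limsup\delta\le\delta_0(\rho)$.

Let $Q$ be microlocally the identity near $X$, with small microsupport and principal symbol in $[0,1]$. Let $\chi_1,\chi_2$ be cutoffs equal to one near $(0,x)$ and $(\ell(\rho),y)$. If their supports are small, no generalized bicharacteristic joins the microsupport of $(1-Q)\chi_1$ to $\supp\chi_2$. Otherwise a limit of such curves would give a second path of length at most $\ell(\rho)$ from $x$ to $y$. Singularities of the Dirichlet problem propagate along generalized bicharacteristics, see \cite{MS} and \cite[Ch.~24]{Ho}. Hence $\chi_2\Lambda\chi_1=\chi_2\Lambda^{(1)}Q\chi_1$ modulo a compact operator. Normalized sources with shrinking supports tend weakly to zero, so $\limsup\delta$ is at most the supremum of $\delta_0$ on the microsupport of $Q$. Shrinking the microsupport proves the claim.
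\end{proof}

Now let $\Gamma_1=\Gamma_2=\Gamma$. The observed directions, including the tangential ones, form the set
\[
\V=\{\rho\in\overline{B^*\bo}:\ \ell(\rho)<T,\ \pi\rho\in\Gamma,\ \pi L\rho\in\Gamma\},
\]
which is open in the closed ball bundle. If $\Gamma=\bo$, put $\V_0=\V$. Otherwise let $\V_0$ be the union of the components of $\V$ that meet the glancing set. These are the geodesics that can be contracted to a point through observed geodesics.

\begin{theorem}\label{thm2}
Let $\Gamma_1=\Gamma_2=\Gamma$, and let $\K\subset\V_0$ be a compact set, which may contain tangential directions. There is $\kappa>0$, depending only on $M,g,A,\Gamma,T,\K$, such that for all $\eps$, $\tilde g$ and $\tilde A$,
\[
\tilde L(\rho)=L(\rho),\quad\tilde\ell(\rho)=\ell(\rho)\qquad
\text{for every $\rho\in\K$ with }\ \delta<\kappa\sqrt{\mu(\rho)} .
\]
\end{theorem}

In particular, let $\Gamma=\bo$, let $g$ be non-trapping, and let $T>\max\ell$. Then the lens data agree on the whole set $\{\mu>C\delta^2\}$.

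\begin{proof}
The statement is empty unless $\delta<\kappa$. So we may assume that $\delta$ is smaller than any given constant that depends only on the listed data.

\emph{Step 1: nearly tangential rays.} By \eqref{short} there are $\mu_1,c_1>0$ with the following property. Suppose $\pi\rho\in\pi\K$ and $0<\mu=\mu(\rho)\le\mu_1$, and let $N=\lceil c_1/\mu\rceil$. Then the points $X_i=\B^i(0,\rho)$, $0\le i\le N+1$, lie over $[0,T)\times\Gamma$, and $m(X_l,X_i)\ge c_1\mu$ for $i<l$. Assume that $\delta^2<c_1^3\mu/2$, so that
\begin{equation}\label{half}
\delta^2<\tfrac N2\,(c_1\mu)^2 .
\end{equation}
Both $X_0$ and $X_1$ have $|\xi|_{\tilde g}<1$. If not, we could apply Lemma~\ref{lem1} at nearby points with $|\xi|_{\tilde g}>1$ and obtain $N(c_1\mu)^2\le\delta^2$ in the limit.

By Lemma~\ref{lem1} and \eqref{half}, more than half of the points $X_2,\dots,X_{N+1}$ lie on the $\tilde\B$-orbit of $X_0$. Likewise, more than half lie on that of $X_1$. So the two orbits meet. Since $\tilde\B$ is injective and increases $t$, we get $X_1=\tilde\B^jX_0$ with $j\ge1$, which is \eqref{concl}.

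\emph{Step 2: reduction to a fixed open set.} Step 1 applies along the radial segment in the fiber from $\rho$ to $\{\mu=\mu_1\}$, and $j$ is constant on that segment. It therefore suffices to prove \eqref{concl} with $j=1$, for small $\delta$, on the compact set
\[
\K'=(\K\cap\{\mu\ge\mu_1\})\cup\{\pi\rho\in\pi\K,\ \mu=\mu_1\}\subset\V_0 .
\]
It meets finitely many components of $\V_0$. Fix one of them, $\V'$. The open set $\V'\cap\{\mu>0\}$ is connected. In Step 3 we choose a ball $\mathcal O\Subset\V'\cap\{\mu>0\}$ that does not depend on $\tilde g,\tilde A,\eps$. Some compact connected subset of $\V'\cap\{\mu>0\}$ contains both $\mathcal O$ and $\K'\cap\V'$. For small $\delta$, Theorem~\ref{thm1} gives \eqref{concl} on that subset, with constant $j$. It remains to show that $j=1$ on $\mathcal O$.

\emph{Step 3: one can choose $\mathcal O$ so that $\pi\tilde L(\mathcal O)\subset\Gamma$.} If $\Gamma=\bo$, any ball will do. Otherwise let $\rho_*\in\V'$ be a glancing point. Choose $r>0$ and $\chi\in C_0^\infty(\Gamma)$ such that
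\[
0\le\chi\le r,\quad\chi=r\text{ near }\pi\rho_*,\quad|d\chi|_g\le\tfrac12,\quad
2r<\min\big(T,\inf_{|\xi|\le1/2}\ell\big).
\]
We claim that, for $\delta\le1/2$, the $\tilde g$-distance satisfies
\begin{equation}\label{lip}
\chi(x)-\chi(y)\le\tilde d(x,y),\qquad x,y\in\bo .
\end{equation}
Suppose instead that $\tilde d(x,y)-\chi(x)+\chi(y)$ has a negative minimum at $(x,y)$. Then $x\in\Gamma$, $x\ne y$ and $\tilde d(x,y)<r$. By strict convexity, a shortest path from $x$ to $y$ is a $\tilde g$-geodesic that meets $\bo$ only at its ends, and does so transversally. By the first variation formula, its tangential covectors are $-d\chi(x)$ and $-d\chi(y)$. If $y\notin\Gamma$, it arrives normally, and after reflection it returns to $x$.

In either case we find points $X,Y$ of one $\tilde\B$-orbit, both over $\Gamma$ and with $|\xi|_g\le1/2$, such that $0<t(Y)-t(X)<2r$. By the choice of $r$, we have $m(Y,X)=m(\check X,\check Y)=0$. Also $m(X,X)$ and $m(Y,Y)$ are at least $\sqrt{3/5}$. Lemma~\ref{lem1} and \eqref{reverse} give $\delta^2\ge4(\sqrt{3/5}-\delta)^2$, which is false for $\delta\le1/2$. This proves \eqref{lip}.

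Take $\mathcal O$ so close to $\rho_*$ that $\chi\circ\pi=r$ and $\ell<r$ on it. By \eqref{concl}, $\tilde\ell\le\ell<r$ on $\mathcal O$. So \eqref{lip} gives $\chi(\pi\tilde L\rho)>0$ there, as required.

\emph{Step 4: a volume argument.} Suppose $j\ge2$ on $\mathcal O$. For $\rho\in\mathcal O$ put $X=(0,\rho)$, $Y=\tilde\B X$ and $Z=\B X$. Since $t(X)<t(Y)<t(Z)$, we have $m(Y,X)=m(Z,Y)=0$. If $Y$ is not glancing for $g$, then Lemma~\ref{lem1}, applied at $X$ and at $Y$, and \eqref{concat} give
\[
2\,\tilde m(Y,Y)\,(\delta_0(\rho)-\delta)\le\delta^2 .
\]
For $2\delta<\inf_{\mathcal O}\delta_0$ this yields $\tilde m(Y,Y)\le\delta$, and then $m(Y,Y)\le2\delta$ by Lemma~\ref{lem1}. Whether or not $Y$ is glancing, we conclude that
\[
\tilde L(\mathcal O)\subset\big\{\,|1-|\xi|_g^2|\le4\delta^2\langle\xi\rangle^2\big\}.
\]
The set on the right has symplectic volume $O(\delta^2)$, while $\tilde L(\mathcal O)$ has the volume of $\mathcal O$. This is impossible for small $\delta$.
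\end{proof}

The third theorem shows that $\sqrt\mu$ cannot be replaced by any function of larger order as $\mu\to0$. It is proved in the next two sections.

\begin{theorem}\label{thm3}
Let $M$ be the closed unit ball in $\R^n$, let $A=\tilde A=0$, and let $\Gamma_1=\Gamma_2=\bo$. In each case below there are metrics $\tilde g_k\to g$ in $C^\infty$, each equal to $g$ near $\bo$, and covectors $\rho_k$ with $\mu(\rho_k)\asymp2^{-k}$, such that
\[
\tilde L_k(\rho_k)\ne L(\rho_k),\qquad\delta_k\le C\sqrt{\mu(\rho_k)} .
\]
Here $\delta_k$ is the norm \eqref{delta} for the pair $g,\tilde g_k$.
\begin{itemize}
\item[(a)] $n\ge2$, $g$ is Euclidean, $T>0$ is arbitrary, and $\eps=2^{-k}$.
\item[(b)] $n=2$, $\eps=T$ is any fixed number in $(0,2)$, and $g=c^{-2}|dz|^2$ for a suitable $c$, which can be taken arbitrarily close to $1$ in $C^\infty$. The $\tilde g_k$ are of the same form.
\end{itemize}
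\end{theorem}

\section{An upper bound for the difference of two DN maps}

In this section and the next, $A=\tilde A=0$ and $\Gamma_1=\Gamma_2=\bo$. We first show that $\delta$ is small if the two billiards disagree at only a few, nearly glancing, points of each orbit.

\begin{lemma}\label{lem2}
Let $g_i\to g$ and $\tilde g_i\to g$ in $C^\infty$, with $g_i=\tilde g_i$ in a fixed neighborhood of $\bo$. Let $I_1\subset I_2$ be bounded open intervals containing $[0,\eps]$ and $[0,T]$ respectively. Let $E=E_1\cup\dots\cup E_r$, where each $E_l\subset\R\times B^*\bo$ is compact and meets every $\B$-orbit at most once. Assume that for all $i$ and all $j\ge1$,
\begin{equation}\label{agree}
Y=\B_i^jX\iff Y=\tilde\B_i^jX\qquad\text{if }X,Y\notin E,\ t(X)\in I_1,\ t(Y)\in I_2 .
\end{equation}
Then the norms \eqref{delta} for the pairs $g_i,\tilde g_i$ satisfy $\limsup\delta_i\le4r\sqrt S$. Here
\[
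S=\sup_{X\in E}\sum_Y4\mu(X)\mu(Y),
\]
and $Y$ runs over the points of the full $\B$-orbit of $X$ with $t(Y)\in\bar I_2$.
\end{lemma}

\begin{proof}
Let $f_i$ be unit sources. We may assume that they have a weak limit $f$. The operators $\Lambda_i-\tilde\Lambda_i$ are uniformly bounded, and by energy estimates they tend to zero on smooth sources. So they tend to zero strongly. Replacing $f_i$ by $f_i-f$, we may assume that $f_i\rightharpoonup0$ and $\limsup\|f_i\|_{H^1}\le1$. Uniformly smoothing terms can then be ignored.

We first remove the glancing region. Let $\chi$ be a cutoff supported in the interior of $M$ and equal to one near all points where some $g_i\ne\tilde g_i$. Consider the broken $g_i$-rays that pass over $\supp\chi$ at a time in $\bar I_2$. By \eqref{short}, for large $i$ their reflection points with $t\in\bar I_1$ lie in a fixed compact set $\mathcal Z\subset\R\times B^*\bo$. Take $Q$ as in \eqref{param}, with kernel supported in $t\in I_1$ and principal symbol in $[0,1]$, and microlocally equal to the identity near $\mathcal Z\cap\{0\le t\le\eps\}$. Let $u_i,\tilde u_i$ be the waves generated by $(1-Q)f_i$.

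By Green's formula, the map from a boundary source to $\chi$ times its wave is, up to sign, the transpose of the map from an interior source $\chi F$ to the Neumann trace of the backward Dirichlet solution. The parametrix of the latter involves only transversal reflections, and the trace is microlocally smooth outside $\mathcal Z$ for $t\in I_1$. Since $(1-Q)f_i$ is microlocally smooth near $\mathcal Z$, uniformly in $i$, the functions $\chi u_i$ are bounded in $C^\infty$ for $t\le T$. Now $\tilde u_i-u_i$ has zero boundary and initial data, and
\[
(\partial_t^2-\Delta_{\tilde g_i})(\tilde u_i-u_i)=(\Delta_{\tilde g_i}-\Delta_{g_i})(\chi u_i)\to0\quad\text{in }C^\infty .
\]
Hence $(\Lambda_i-\tilde\Lambda_i)(1-Q)f_i\to0$.

To $Qf_i$ we apply \eqref{param}. The terms with $j=0$ cancel. Let $K_i$ be $\sum_{j\ge1}\Lambda_i^{(j)}Q$ followed by a cutoff in $t$ with values in $[0,1]$, supported in $I_2$ and equal to one on $[0,T]$. Fix $S'>S$. By compactness, the $E_l$ have neighborhoods which, for large $i$, meet each orbit of $\B_i$ or $\tilde\B_i$ at most once, and on which the sums defining $S$ for these two maps are at most $S'$. Take a subordinate microlocal partition $R=\sum R_l$ with $R$ microlocally the identity near $E$, and with the principal symbols of $R$ and of the $R_l$ in $[0,1]$. Write
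\[
K_i=(1-R)K_i(1-R)+RK_i+(1-R)K_iR,
\]
and similarly for $\tilde K_i$. By \eqref{agree}, the first terms of the two decompositions are sums of FIOs with the same canonical relations. They can be written with common phase functions, which converge as $i\to\infty$. The two amplitudes then converge to the same limit, that of $g$. So the difference of the first terms, applied to $f_i$, tends to zero.

The summands of $K_iR_l$ have disjoint microlocal ranges, and those of $R_lK_i$ have disjoint microlocal domains. Therefore $(K_iR_l)^*K_iR_l$ and $R_lK_i(R_lK_i)^*$ are bounded families of \PDO s of order zero. By \eqref{m}, their principal symbols are at most $S'+o(1)$. Since $f_i\rightharpoonup0$, G\aa rding's inequality bounds both $\limsup\|K_iR_lf_i\|$ and $\limsup\|R_lK_if_i\|$ by $\sqrt{S'}$. The factor $1-R$ does not increase such a bound. The two metrics give $4r$ such terms in all, and we let $S'\to S$.
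\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(a)]
We use the classical Abel inversion of Herglotz. Fix a large $k$. Choose a real $F\in C_0^\infty(\R)$, $F\ne0$, supported where $2^{-k}<\sqrt{1-y}<2^{1-k}$, with $\int F'(y)y^{-1/2}dy=0$. In polar coordinates, put
\[
q(v)=-\frac1\pi\int_v^\infty\frac{F'(y)\,dy}{\sqrt{y-v}},\qquad
\tilde g=(1+s\,q(r^2))^2dr^2+r^2g_{S^{n-1}} .
\]
The function $q$ is smooth, vanishes near $1$, and has $q(0)=0$. So for small $s$, $\tilde g$ is a smooth metric on the ball, Euclidean near the boundary. Its geodesics are planar and preserve $p=|\xi|$. Abel's formula gives
\[
\tilde\ell-\ell=s\int_{p^2}^1\frac{q(v)\,dv}{\sqrt{v-p^2}}=sF(p^2).
\]
By \eqref{exact}, the angle $\tilde\Theta$ swept by a geodesic satisfies $d\tilde\ell=p\,d\tilde\Theta$. Thus $\tilde\Theta-\Theta=-s\int_{p^2}^1F'(y)y^{-1/2}dy$. So the lens data agree outside the invariant band $2^{-k}\le\mu\le2^{1-k}$, and for small $s\ne0$ we have $\tilde L\ne L$ at some $\rho_k$ in the band.

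Apply Lemma~\ref{lem2} as $s\to0$. Take $I_1$ of length less than $2^{1-k}$, and let $E$ be the product of $\bar I_1$ with the band. Since $\ell=2\mu$, each orbit meets $E$ at most once, and $S\le C2^{-k}$. For a sufficiently small $s=s_k\ne0$ we get $\delta_k\le C2^{-k/2}$.
\end{proof}

\section{A counterexample on the disc}

For fixed $\eps$, the lens data must be changed so that an error made at one reflection is undone at the next. We do this by producing two sound speeds whose billiard maps are conjugate by a map supported in a thin wavy strip. As in \cite{LM}, the metric is read off from a family of holomorphic discs with boundary on a surface where a complex symplectic form is real. The flat model below is, up to a rotation, the transport twistor space of the Euclidean plane, see \cite{BP}.

Fix $T<T'<2$ and $0<r_0<1/10$ with $2\sqrt{1-9r_0^2}>T'$. Put
\[
U=\{z\in\C:\ r_0\le|z|\le2\},\qquad
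\Omega=\{(\lambda,\eta)\in\C^2:\ |\lambda|<2,\ |\lambda|+|\eta|>r_0/4\}.
\]
For $\lambda\ne0$ we also use the coordinates $\lambda=e^{\i\theta}$, $p=\eta/(2\lambda)$. On $\Omega\cap\{|p|\le1\}$ we have $|\lambda|>r_0/12$, so $\Im\theta$ is bounded there. Let
\[
\omega=dp\wedge d\theta=\frac{d\eta\wedge d\lambda}{2\i\lambda^2},\qquad
P=\{p,\theta\text{ real}\},\qquad\iota(\lambda,\eta)=(-\lambda,\eta).
\]
A point of $P$ stands for the line $\Re(ze^{-\i\theta})=p$ with direction $\i e^{\i\theta}$. The map $\iota$ reverses its orientation, and $\iota^*\omega=-\omega$. For $z\in U$, the disc
\[
D^0_z(\zeta)=(\zeta,\ z+\bar z\zeta^2),\qquad|\zeta|\le1,
\]
lies in $\Omega$, and its boundary consists of the lines through $z$.

Let $x$ be the angle on the unit circle. A line with $|p|<1$ enters $M$ at $e_-(p,\theta)$ and leaves at $e_+(p,\theta)$, where
\[
e_\pm(p,\theta)=(x,\xi)=(\theta\pm\arccos p,\ p).
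\]
These maps are symplectic, and the Euclidean lens relation is $L_0=e_+e_-^{-1}$.

We now deform $\omega$. For $k\ge1$ put
\[
p_k=1-4^{-k},\quad d_k=4^{-k}/10,\quad r_k=p_k+2d_k,\quad V_k=\Omega\cap\{|p-p_k|<d_k\}.
\]
The sets $V_k$ and $\iota V_k$ are all disjoint. With $0<\sigma_k\ll w_k\ll d_k$, define
\[
a_k(x,\xi)=\xi-w_k\cos x,\qquad\Sigma_k=\{|a_k-p_k|\le\sigma_k\}\subset B^*\bo .
\]
The number $w_k$ is fixed in the proof of Lemma~\ref{lem4}, depending only on $k$ and $r_0$. We then take $\sigma_k$ so small that
\begin{equation}\label{thin}
\{x\in[0,\pi]:\ (x,\xi)\in\Sigma_k\}\ \text{ has diameter less than $2^{-k}$ for every $\xi$.}
\end{equation}
Let $\Psi_k\ne0$ be a real function in $C_0^\infty(p_k-\sigma_k,p_k+\sigma_k)$. Let $\psi_k$ be an almost analytic extension of $\Psi_k'$ supported in the complex disc of radius $\sigma_k$ about $p_k$. Thus $\bar\partial\psi_k$ vanishes to infinite order on $\R$.

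For each $k$ choose a sign and a real number $s_k$ with $|s_k|\le\bar s_k$. The bounds $\bar s_k>0$ will be decreased several times, and each is subject to finitely many conditions. On $V_k$ consider the holomorphic function $a=a_k\circ e_\pm$, with the chosen sign, and its holomorphic Hamiltonian field $H_a=a_p\partial_\theta-a_\theta\partial_p$. Let $\Phi_k$ move each point along $H_a$ for the complex time $s_k\psi_k(a)$. It preserves $a$ and $P$, is close to the identity, and equals the identity for $|p-p_k|\ge d_k/2$. In local holomorphic Darboux coordinates $(a,a')$ it reads $(a,a')\mapsto(a,a'+s_k\psi_k(a))$. Therefore
\[
\Phi_k^*\omega=\omega+s_k\,(\bar\partial\psi_k)(a)\,da\wedge d\bar a .
\]
On $P$ we have $\Phi_k=e_\pm^{-1}\phi_ke_\pm$, where $\phi_k$ is the Hamiltonian flow of $\Psi_k(a_k)$ at time $s_k$. The map $\phi_k$ is supported in $\Sigma_k$ and does not depend on the sign.

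Let $\Phi_k'$ equal $\Phi_k$ on $V_k\cap\{\Im a>0\}$, equal $\iota\Phi_k\iota$ on the image of that set under $\iota$, and equal the identity elsewhere. It jumps across $\Im a=0$. Nevertheless, by the flatness of $\bar\partial\psi_k$, we have $\Phi_k'^*\omega=\omega+s_k\beta_k$ with a form $\beta_k$ that is smooth on $\Omega$ and vanishes on $P$. If the $\bar s_k$ decrease fast enough, the series in
\[
\omega_s=\omega+\sum_ks_k\beta_k
\]
converges in $C^\infty$, uniformly in $s$ and in the signs, and its sum is as small as we like. We have $d\omega_s=0$, $\omega_s\wedge\omega_s=0$ and $\iota^*\omega_s=-\omega_s$. The kernel of $\omega_s$ is thus the $(0,1)$ bundle of an $\iota$-invariant almost complex structure $J_s$. It is close to the standard one, and extends across $\lambda=0$, near which it is standard.

\begin{lemma}\label{lem3}
For $z\in U$ there is exactly one $J_s$-holomorphic disc $D^s_z=(\lambda_z,\eta_z)$ in a fixed small $C^{1,1/2}$ neighborhood of $D_z^0$ such that
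\[
D^s_z(S^1)\subset P,\quad D^s_z(-\zeta)=\iota D^s_z(\zeta),\quad\eta_z(0)=z,\quad
c_s(z):=\partial_\zeta\lambda_z(0)>0 .
\]
It is smooth in $z$, and it depends continuously on $\omega_s$ together with all its $z$-derivatives. Identify $(z,\zeta)\in U\times S^1$ with the direction $\i\zeta$ at $z$. Then $G(z,\zeta)=D^s_z(\zeta)\in P$ is constant along the geodesics of $c_s^{-2}|dz|^2$ in $U$.
\end{lemma}

\begin{proof}
The equation of the disc is $\partial_{\bar\zeta}D+N_s(D)\overline{\partial_\zeta D}=0$, where $N_s$ is a small smooth $\iota$-equivariant matrix. The boundary conditions are $|\lambda|^2=1$ and $\Im(\eta\bar\lambda)=0$. The symmetry says that $\lambda$ is odd and $\eta$ is even in $\zeta$. At $N_s=0$ and $D=D^0_z$ the linearized problem is triangular, with diagonal entries
\[
v\mapsto\big(\partial_{\bar\zeta}v,\ 2\Re(\bar\zeta v)|_{S^1},\ \Im\partial_\zeta v(0)\big),\qquad
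v\mapsto\big(\partial_{\bar\zeta}v,\ \Im(\bar\zeta v)|_{S^1},\ v(0)\big),
\]
acting on odd and on even functions respectively. Without their last components, these maps are onto the H\"older spaces of the appropriate parity, by the Cauchy transform and the Schwarz formula. Their kernels are then $\i\R\zeta$ and $\{v_0+\bar v_0\zeta^2:v_0\in\C\}$. So the last components make them isomorphisms. The implicit function theorem gives the first two assertions, uniformly for $z$ in a neighborhood of $U$.

Let $\Theta$ be the pullback of $\omega_s$ by the $C^1$ map $(z,\zeta)\mapsto D^s_z(\zeta)$. The function $\lambda_z$ is $C^1$ close to $\zeta$, so it vanishes only at $\zeta=0$. Thus $\Theta$ is continuous for $0<|\zeta|\le1$, and it is closed in the sense of distributions. It is annihilated by $\partial_{\bar\zeta}$. Hence
\[
\Theta=d\zeta\wedge\Theta_1+\Theta_2,
\]
where $\Theta_l$ is an $l$-form on $U$ depending on $\zeta$. Closedness says that $\Theta_1,\Theta_2$ are holomorphic in $\zeta$ and that $\partial_\zeta\Theta_2=d_z\Theta_1$. By the symmetry, $\Theta_2$ is odd. Near $\zeta=0$ the disc is holomorphic in the usual sense, with $\lambda_z=c_s\zeta+O(\zeta^3)$ and $\eta_z=z+O(\zeta^2)$. So $\Theta_1=-dz/(2\i c_s\zeta^2)+O(1)$. Put
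\[
\vartheta=\frac1{2\i c_s}\big(\zeta^{-1}dz-\zeta\,d\bar z\big).
\]
Both $\Theta$ and $\vartheta$ are real on $U\times S^1$. Therefore $\i\zeta(\Theta_1-\partial_\zeta\vartheta)$ is holomorphic in the disc, zero at $\zeta=0$, and real on $S^1$. So it vanishes. Then $\Theta_2-d_z\vartheta$ is odd and independent of $\zeta$, and it vanishes too. We have shown that $\Theta=d\vartheta$.

On $U\times S^1$, the form $\vartheta$ is the Liouville form of $c_s^{-2}|dz|^2$, and $G^*\omega=d\vartheta$. The map $G$ is a submersion, being $C^1$ close to the Euclidean one, and $\omega|_P$ is non-degenerate. So the kernel of $dG$ equals that of $d\vartheta$, which is spanned by the geodesic vector field.
\end{proof}

\begin{lemma}\label{lem4}
For suitable $w_k$ and $\bar s_k$, the following holds. On $|z|\ge r_k$, the function $c_s$ does not depend on $s_1,\dots,s_k$ or on the first $k$ signs. On $|z|\ge1$ we have $c_s=1$. For geodesics with $\xi>0$ that stay in $U$, the lens relation of $M$ is given on the band $|\xi-p_k|<d_k$ by
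\[
L_0\phi_k\ \text{ if the $k$-th sign is }-,\qquad\phi_kL_0\ \text{ if it is }+,
\]
and it equals $L_0$ outside these bands.
\end{lemma}

\begin{proof}
Fix $k$ and $z=re^{\i x}$ with $r_k\le r\le2$. Write $\zeta=e^{\i(x+\varphi+\i y)}$ with $y\ge0$, so that $p\circ D_z^0=r\cos(\varphi+\i y)$. Let $D$ be a disc with boundary on $P$, at $C^1$ distance at most $\eps'$ from $D_z^0$. If $\eps'$ is small, then on $D^{-1}(V_k)$ the variable $y$ is bounded and $|\cos\varphi|\le(p_k+\frac32d_k)/r_k<1$. The functions $\Im p\circ D$ and $\Im\theta\circ D$ vanish at $y=0$. So on that set
\[
\Im p\circ D=-r\sin\varphi\,\sinh y+O(\eps'y),\qquad\Im\theta\circ D=O(y).
\]
Since $a$ is real on $P$, we also have $|\Im(a-p)|\le C_kw_k(|\Im p|+|\Im\theta|)$ on $V_k$. We can therefore fix $w_k$ and $\eps'=\eps'_k$ so small that
\begin{equation}\label{side}
\Im a\circ D\ \text{ has the sign of }-\sin\varphi\quad\text{on }D^{-1}(V_k)\cap\{y>0\}.
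\end{equation}

Suppose that $s_1=\dots=s_{k-1}=0$, and let $s'$ be $s$ with $s_k$ replaced by zero. If the $\bar s_l$ with $l>k$ are small, \eqref{side} applies to $D=D_z^{s'}$. Then $(\Phi_k')^{-1}D$ equals $\Phi_k^{-1}D$ on $D^{-1}(V_k)\cap\{\sin\varphi<0\}$. It is given by symmetry on the opposite set, and it equals $D$ elsewhere. So it has no jump, and it extends to a $C^{1,1/2}$ map of the closed disc with boundary on $P$. It is $J_s$-holomorphic, because $\Phi_k'^*\omega_{s'}=\omega_s$. It equals $D$ near $\zeta=0$, and it is close to $D_z^0$ if $\bar s_k$ is small. By uniqueness,
\[
D_z^s=(\Phi_k')^{-1}D_z^{s'},\qquad c_s(z)=c_{s'}(z)\qquad\text{for }|z|\ge r_k .
\]
For a general $s$, apply this successively with $k=1,2,\dots$. Since $r_k$ increases, we get the first assertion. Letting $k\to\infty$, we get $c_s=1$ for $|z|\ge1$.

The same limit computes $G$ over $|z|=1$. The direction $\i\zeta$ points out of $M$ exactly when $\sin\varphi<0$. Let $\Phi$ be the product of the maps $\Phi_k|_P$, whose supports are disjoint. For $\xi>0$ we find that $G=e_-^{-1}$ on incoming directions and $G=\Phi^{-1}e_+^{-1}$ on outgoing ones. For every direction, $p\circ G$ has the sign of $\xi$. By Lemma~\ref{lem3}, the lens relation for $\xi>0$ is $e_+\Phi e_-^{-1}$, which is the last assertion.
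\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(b)]
Replace $c_s$ by $1+\chi\,(c_s-1)$, where $\chi$ is a fixed cutoff that vanishes near $\{|z|\le r_0\}$ and equals one for $|z|\ge2r_0$. This is a smooth speed on $M$, as close to $1$ as we like. In particular, we may assume that $\bo$ is strictly convex, that geodesics with $|\xi|\ge3r_0$ stay in $|z|>2r_0$, and that those with $|\xi|\le3r_0$ are longer than $T'$.

Let $g$ be the metric obtained when all signs are $-$. Let $\tilde g_k$ be obtained from the same $s$ by changing the $k$-th sign to $+$. By Lemma~\ref{lem4}, $\tilde g_k=g$ on $|z|\ge r_k$, and
\[
\tilde L_k=\phi_kL\phi_k^{-1}\quad\text{on the invariant set }\{\xi>3r_0\}.
\]
The Hamiltonian $\Psi_k(a_k)$ is supported in $\Sigma_k$. By Cartan's formula, $\phi_k^*(\xi\,dx)-\xi\,dx=dh$ for a function $h$ supported in $\Sigma_k$. Put $\hat\phi(t,\rho)=(t+h(\rho),\phi_k\rho)$. By \eqref{exact}, both $\tilde\B_k$ and $\hat\phi\B\hat\phi^{-1}$ preserve $\xi\,dx-dt$, and both cover $\tilde L_k$. On the connected set $\{\xi>3r_0\}$ they therefore differ by a constant time shift. The shift is zero, because they agree for $\xi$ near $1$. Thus
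\[
\tilde\B_k^{\,j}=\hat\phi\,\B^j\hat\phi^{-1}\quad\text{on }\{\xi>3r_0\}.
\]
Reversal gives the analogous identity on $\{\xi<-3r_0\}$. Let $I_1=I_2\supset[0,T]$ be an open interval of length $T'$. We have proved that the pair $g,\tilde g_k$ satisfies \eqref{agree} with
\[
E=\bar I_1\times\{(x,\pm\xi):\ (x,\xi)\in\Sigma_k\}.
\]

Split $E$ into four compact sets according to the signs of $\xi$ and $\sin x$. Suppose for a moment that $s_k=0$. On the band $|\xi-p_k|<d_k$, each step of $\B$ then keeps $\xi$ and increases $x$ by $2\arccos\xi$, a number between $2^{-k}$ and $2.3\mu$. The step takes time at least $2\mu/\max c$. So $x$ increases by less than $\pi$ in time $T'$. By \eqref{thin} and symmetry, each of the four sets meets every orbit at most once. Since $\mu\asymp2^{-k}$ on the band, the bound in Lemma~\ref{lem2} is at most $C_02^{-k/2}$, with $C_0$ independent of $k$ and of the other parameters.

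We claim that there is $s_k^*\in(0,\bar s_k]$ such that $\delta_k\le2C_02^{-k/2}$ whenever $|s_k|\le s_k^*$, whatever the other $s_l$ are. If not, take a sequence of counterexamples with $s_k\to0$. A subsequence converges in the compact space $\prod_l[-\bar s_l,\bar s_l]$. Along it, both metrics converge in $C^\infty$ to a single metric with $s_k=0$, and they agree on $|z|\ge r_k$. This contradicts Lemma~\ref{lem2}.

Finally, choose $\rho_k=(\pi/2,\xi_k)$ with $\Psi_k'(\xi_k)\ne0$, and fix each $s_k\in(0,s_k^*]$ so small that $\phi_k\rho_k\ne\rho_k$. This determines $g$. By \eqref{thin}, $L_0\rho_k\notin\Sigma_k$. Hence
\[
\tilde L_k\rho_k=\phi_kL_0\rho_k=L_0\rho_k\ne L_0\phi_k\rho_k=L\rho_k .
\]
The convergence $\tilde g_k\to g$ follows from Lemma~\ref{lem3}.
\end{proof}

\section{Recovery of a sound speed and of a metric}\label{sec_rec}

We combine the results above with known rigidity theorems. For sound speeds we write $g=c^{-2}g_0$ and $\tilde g=\tilde c^{-2}g_0$, with $g_0$ fixed. Suppose that $n\ge3$ and that $(M,g)$ is foliated by strictly convex hypersurfaces in the sense of \cite[Definition~1.1]{SUV-BR}. By \cite[Theorem~1.3]{SUV-BR}, if $c=\tilde c$ on $\bo$ and $L=\tilde L$, then $c=\tilde c$. Our first corollary shows how the threshold in \cite{SUV} depends on the collar where the speed is known.

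\begin{corollary}
Let $n\ge3$, and let $g$ be non-trapping and satisfy the foliation condition. Let $\Gamma_1=\Gamma_2=\bo$ and $T>\max\ell$. There is $\kappa'>0$, depending only on $M,g,A,T$, with the following property. If $0<h\le1$, if $c=\tilde c$ within $g$-distance $h$ of $\bo$, and if $\delta<\kappa'h^{1/4}$, then $c=\tilde c$ on $M$. The exponent $1/4$ cannot be lowered.
\end{corollary}

\begin{proof}
Geodesics with $\mu\le\sqrt h/C$ stay in the collar, and Theorem~\ref{thm2} applies to all the others. So $L=\tilde L$. For the last statement, take the metrics of Theorem~\ref{thm3}(a). The radial change of variables $dR/R=(1+sq(r^2))\,dr/r$ with $R(1)=1$ makes them conformally Euclidean, with $\tilde c=1$ in a collar of width $h\asymp4^{-k}$.
\end{proof}

When nothing is known near $\bo$, we use two estimates in terms of the boundary distance functions $d,\tilde d$. Both concern metrics that are bounded in $C^k$, for a sufficiently large $k$, and sufficiently close in $C^2$ to a fixed metric $g_*$.

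The first is \cite[Theorem~1.4]{SUV-BR}. If $n\ge3$, the metrics are conformal to $g_0$, and $\Gamma'$ is a neighborhood of a strictly convex point $x_0\in\bo$, then $\|c-\tilde c\|_{C^2(U_0)}\le C\|d-\tilde d\|^{\alpha}_{C(\Gamma'\times\Gamma')}$ for a fixed $\alpha>0$ and some neighborhood $U_0$ of $x_0$ in $M$.

The second is the stability theorem of \cite{SU-JAMS}. If $g_*$ is simple and its ray transform on symmetric $2$-tensors is s-injective, which is a generic property, then $\|\tilde g-\psi_*g\|_{C^2(M)}\le C\|d-\tilde d\|^{1/2}_{C(\bo\times\bo)}$ for some diffeomorphism $\psi$ fixing $\bo$.

\begin{corollary}
For every $N$ there is $k$ with the following property. Let $g_*$ be a smooth metric with strictly convex boundary, and let $C_1>0$. Let $g,\tilde g$ have $C^k$ norms at most $C_1$ and be sufficiently close to $g_*$ in $C^2$, and let $|W|\le C_1$.
\begin{itemize}
\item[(a)] Let $n\ge3$, let $g_*,g,\tilde g$ be conformal to $g_0$, let $\Gamma_1=\Gamma_2$ be a neighborhood of $x_0\in\bo$, and let $T>0$. Then
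$\|c-\tilde c\|_{C^2(U_0)}\le C\delta^N$
for some neighborhood $U_0$ of $x_0$ in $M$.
\item[(b)] Let $g_*$ be simple with s-injective ray transform, let $\Gamma_1=\Gamma_2=\bo$, and let $T$ exceed the diameter of $(M,g_*)$. Then
$\|\tilde g-\psi_*g\|_{C^2(M)}\le C\delta^N$
for some diffeomorphism $\psi$ fixing $\bo$.
\end{itemize}
The constant $C$, the set $U_0$ and the required closeness do not depend on $g,\tilde g,A,\tilde A,\eps$.
\end{corollary}

\begin{proof}
We may assume that $\delta$ is small. In (a), consider the covectors near $x_0$ with $\mu\le\mu_1$, where $\mu_1$ is small and fixed. In (b), consider all covectors and put $\mu_1=1$. The corresponding geodesics are observed, and $\delta_0\ge\mu/C$ and $\ell\asymp\mu$ on them, uniformly in $g$. Theorem~\ref{thm1} gives \eqref{concl} for $C\delta<\mu\le\mu_1$. Since the metrics are close, $j=1$ at $\mu=\mu_1$. By local constancy, $j=1$ on the whole range.

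These geodesics are minimizing for their respective metrics. Hence $d=\tilde d$ on $\Gamma'\times\Gamma'$ outside a $C\delta$-neighborhood of the diagonal, where $\Gamma'$ is a small ball about $x_0$ in (a), and $\Gamma'=\bo$ in (b). The function $d^2-\tilde d^2$ is smooth across the diagonal and is bounded in $C^{k-2}$. By Taylor's formula it is $O(\delta^{k-2})$. Therefore
\[
|d-\tilde d|\le|d^2-\tilde d^2|^{1/2}\le C\delta^{(k-2)/2}\quad\text{on }\Gamma'\times\Gamma' .
\]
For large $k$, the two quoted estimates give (a) and (b).
\end{proof}

\end{document}
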